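\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\uV}{\mathrm{V}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{The non-linear sewing lemma:\\ a short proof of the weak formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brault and Lejay proved that, in finite dimension, a Lipschitz almost flow
with bounded weight is close to a Borel measurable flow, whether or not the
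underlying equation has unique solutions. We give a short, self-contained
proof. One inequality yields both the existence of solutions and their
stability under splicing. The flow minimises a single explicit cost, and it is
measurable because its trajectories can be read off the ternary digits of the
minimal value. No selection theorem is used. The argument extends to H\"older
almost flows. An example shows that continuity in the starting time cannot be
required.
\end{abstract}

\section{Introduction}

\subsection{Motivations}

Consider a differential equation
\begin{equation}\label{eq:rde}
  y_t=a+\int_0^t f(y_s)\vd x_s
\end{equation}
driven by an irregular path $x$, as in the theory of T.~Lyons \cite{lyons}.
Following A.M.~Davie \cite{davie}, one may call $y$ a solution when $y_t$ is
very close to $\phi_{t,s}(y_s)$ for $t-s$ small, where $\phi_{t,s}$ is a
truncated Taylor expansion. For instance, $\phi_{t,s}(a)=a+f(a)(x_t-x_s)$ if
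$x$ has finite $p$-variation with $p<2$. These maps obey the flow identity
$\phi_{t,s}\circ\phi_{s,r}=\phi_{t,r}$ only up to a small error.

A sewing lemma corrects such a family into an exact flow. In the additive,
multiplicative and smooth settings the correction is unique
\cite{lyons,feyel,bailleul}. When $f$ is less regular, \eqref{eq:rde} may have
many solutions, and one has to pick one for each starting time and point, in a
coherent way. A.~Brault and A.~Lejay showed that this can be done measurably in
finite dimension \cite[Theorem~2]{BL1}. This is the weak formulation of the
\emph{non-linear sewing lemma}.

Their proof has two parts. The first shows that the solution sets are
non-empty, compact, measurable and stable under splicing. It takes two
inductions over partitions, a limiting argument on an auxiliary exponent, and
repeated use of the Arzel\`a--Ascoli theorem. The sequels \cite{BL2,BL3}
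contain estimates with which this part can be shortened.

The second part is the selection theorem of J.E.~Cardona and L.~Kapitanski
\cite{CK1,CK2}, which adapts a method of N.V.~Krylov \cite{krylov}. There, the
solution sets are reduced by an infinite sequence of maximisations. The
measurable maximum theorem is applied at each stage, measurability is carried
over to the intersection, and injectivity of the Laplace transform shows that
only one path is left. The same method is used for transport equations
\cite{KMW} and in gas dynamics \cite{feireisl}. In the latter case the solution
sets are convex, and a strictly convex cost stops the process early \cite{FJL}.
No convexity is available for \eqref{eq:rde}. We know of no earlier proof of
the non-linear sewing lemma that avoids this selection theorem.

In this article we prove the whole result directly, with Tychonoff's theorem
as the only substantial tool.

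\subsection{Notations and definitions}

We use the framework of \cite{BL1}. Let $(\uV,d)$ be a metric space and
$\TT:=[0,T]$ with $T>0$.

A \emph{control} is a family of numbers $\omega_{s,t}\geq0$, for $s\leq t$ in
$\TT$, such that $\omega_{r,s}+\omega_{s,t}\leq\omega_{r,t}$ and
$\omega_{s,t}\to0$ uniformly as $t-s\to0$. A \emph{remainder} is a continuous
increasing function $\varpi:\RR_+\to\RR_+$ such that, for some
$\varkappa\in(0,1)$,
\begin{equation}\label{eq:kappa}
  2\varpi(w/2)\leq\varkappa\varpi(w)\quad\text{for all }w>0.
\end{equation}
We fix one of each. Note that $\omega_{s,s}=0$, that $\varpi(0)=0$, and that
$\omega_{u,v}\leq\omega_{s,t}$ when $[u,v]\subset[s,t]$.

\begin{definition}[Lipschitz almost flow]\label{def:af}
Let $\delta,M\geq0$. A family $\phi$ of maps $\phi_{t,s}:\uV\to\uV$, for
$s\leq t$ in $\TT$, is a \emph{Lipschitz almost flow with constants
$(\delta,M)$} if, for all $a,b\in\uV$ and $r\leq s\leq t$,
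\begin{gather}
  \phi_{t,t}(a)=a,\ \text{ and }(s,t)\mapsto\phi_{t,s}(a)\text{ is continuous},\label{eq:A0}\\
  d(\phi_{t,s}(a),a)\leq\delta M,\label{eq:A1}\\
  d(\phi_{t,s}(a),\phi_{t,s}(b))\leq(1+\delta)\,d(a,b),\label{eq:A2}\\
  d(\phi_{t,s}\circ\phi_{s,r}(a),\phi_{t,r}(a))\leq M\varpi(\omega_{r,t}).\label{eq:A3}
\end{gather}
\end{definition}

In \cite{BL1}, $\delta$ is written $\delta_T$, and a weight $N(a)\geq1$ stands
in place of $M$. The theorem we reprove assumes that $N$ is bounded, so we
take $M:=\sup N$.

\begin{definition}[Flow, galaxy]
A family $\psi$ of maps $\psi_{t,s}:\uV\to\uV$ is a \emph{flow} if
$\psi_{t,t}=\mathrm{id}$ and $\psi_{t,s}\circ\psi_{s,r}=\psi_{t,r}$ for
$r\leq s\leq t$. It lies in the \emph{galaxy} of $\phi$ if, for some constant
$C$, we have $d(\psi_{t,s}(a),\phi_{t,s}(a))\leq C\varpi(\omega_{s,t})$ for all
$a\in\uV$ and $s\leq t$.
\end{definition}

\subsection{Summary of the results}

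Our main result is a new proof of \cite[Theorem~2]{BL1}, stated below as
Theorem~\ref{thm:main}: if $\uV$ is finite-dimensional and
$\varkappa(1+\delta)<1$, the galaxy of $\phi$ contains a Borel measurable flow.
The smallness condition and the constant are those of \cite{BL1}. There are
two simplifications.

First, a single estimate (Lemma~\ref{lem:control}) controls both the discrete
scheme and spliced solutions. In each case the best constant $K$ is plainly
finite, and one bisection gives $K\leq\varkappa(1+\delta)K+2M$.

Second, the selection is made in one step, by minimising
\[
  \sum_n3^{-n}\one_{U_n}(y_{q_n}),
\]
where $(q_n,U_n)$ runs over a countable dense set of times and a countable base
of open sets. This cost is lower semi-continuous and injective, so it has
exactly one minimiser. It is additive in time, so the minimisers form a flow.
Its value encodes the path, so the flow is measurable. As the cost only needs
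pointwise convergence, no equicontinuity argument is required.

Several ingredients are borrowed. The bisection is due to Davie
\cite[Lemma~2.4]{davie}, and absorbing a constant known to be finite is a
standard device in rough path theory. Up to constants, both cases of
Lemma~\ref{lem:control} are known: see \cite[Theorem~1 and Lemma~7]{BL1},
\cite[Lemma~10]{BL2} and \cite[Section~3.1]{BL3}. The passage from minimality
to the flow property is Bellman's principle, as used in \cite{krylov,CK1,CK2}.
The ternary series is, up to a factor, the characteristic function of a
sequence of sets of E.~Szpilrajn (Marczewski) \cite{szpilrajn}. Minimising it
amounts to taking a lexicographic minimum, a classical way to make Borel
selections. Our contribution is to use this series as the only cost, which we
have not seen elsewhere, and to merge the two estimates.

\subsection{Outline}

Section~\ref{sec:control} contains the estimate and Section~\ref{sec:sewing}
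the proof of the theorem. The last two sections are complements and are not
used in that proof. Section~\ref{sec:holder} removes the Lipschitz assumption.
Section~\ref{sec:example} shows that the flow may have to be discontinuous in
the starting time.

\section{A uniform control over D-solutions}\label{sec:control}

\begin{hypothesis}\label{hyp}
The closed balls of $\uV$ are compact, as is the case for a finite-dimensional
normed space. The family $\phi$ is a Lipschitz almost flow with constants
$(\delta,M)$, and $\varkappa(1+\delta)<1$. We set
\[
  \Lambda:=1+\delta\quad\text{and}\quad L:=\frac{2M}{1-\varkappa\Lambda}.
\]
\end{hypothesis}

\begin{definition}[D-solution]
Let $E\subset\TT$. The \emph{defect} of a map $y:E\to\uV$ between two times
$s\leq t$ of $E$ is $D_{s,t}:=d(y_t,\phi_{t,s}(y_s))$. We call $y$ a
\emph{D-solution on $E$} if $D_{s,t}\leq L\varpi(\omega_{s,t})$ for all
$s\leq t$ in $E$.
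\end{definition}

This is Davie's notion of solution, with the constant fixed once and for all,
and with no continuity assumed.

Let $y:E\to\uV$ be any map and $r\leq s\leq t$ in $E$. Inserting the points
$\phi_{t,s}(y_s)$ and $\phi_{t,s}\circ\phi_{s,r}(y_r)$ between $y_t$ and
$\phi_{t,r}(y_r)$, we get from \eqref{eq:A2} and \eqref{eq:A3}
\begin{equation}\label{eq:three}
  D_{r,t}\leq D_{s,t}+\Lambda D_{r,s}+M\varpi(\omega_{r,t}).
\end{equation}
Given $s=t_0\leq\dots\leq t_n=t$ in $E$, we apply this to $(t_{i-1},t_i,t)$ for
$1\leq i<n$ and add up:
\begin{equation}\label{eq:chain}
  D_{s,t}\leq\Lambda\sum_{i=1}^nD_{t_{i-1},t_i}+(n-1)M\varpi(\omega_{s,t}).
\end{equation}

\begin{lemma}\label{lem:control}
Under Hypothesis~\ref{hyp}, a map $y:E\to\uV$ is a D-solution on $E$ in each of
the following cases.
\begin{enumerate}
\item[\textup{(i)}] $E$ is finite, and $y_v=\phi_{v,u}(y_u)$ whenever $u<v$ are
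successive points of $E$.
\item[\textup{(ii)}] $E$ is a compact interval, cut into finitely many closed
intervals on each of which $y$ is a D-solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\geq0$ be the least constant such that
$D_{s,t}\leq K\varpi(\omega_{s,t})$ for all $s\leq t$ in $E$. A finite such
constant exists by \eqref{eq:chain}, applied with the points of $E$ in case~(i)
and with the cutting points in case~(ii).

Fix $\epsilon>0$ and $s<t$ in $E$ with $w:=\omega_{s,t}>0$. (If $w=0$, then
$D_{s,t}=0$.) We can go from $s$ to $t$ along a finite increasing sequence in
$E$ whose steps have defect at most $\epsilon$. In case~(i), take all the
points of $E\cap[s,t]$. In case~(ii), any fine enough partition of $[s,t]$ will
do, because $K$ is finite.

Let $v$ be the first term of this sequence with $\omega_{s,v}>w/2$, and let $u$
be the term before it. Then $\omega_{s,u}\leq w/2$ and $D_{u,v}\leq\epsilon$,
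while $\omega_{v,t}\leq w/2$ by super-additivity. By \eqref{eq:chain} for
$(s,u,v,t)$ and \eqref{eq:kappa},
\[
  D_{s,t}\leq\Lambda\bigl(2K\varpi(w/2)+\epsilon\bigr)+2M\varpi(w)
  \leq(\varkappa\Lambda K+2M)\varpi(w)+\Lambda\epsilon .
\]
As $\epsilon$, $s$ and $t$ are arbitrary, $K\leq\varkappa\Lambda K+2M$. Hence
$K\leq L$.
\end{proof}

\section{The non-linear sewing lemma}\label{sec:sewing}

\begin{theorem}[Non-linear sewing lemma, weak formulation]\label{thm:main}
Under Hypothesis~\ref{hyp}, there is a flow $\psi$ such that each map
$\psi_{t,s}$ is Borel measurable, each path $t\mapsto\psi_{t,s}(a)$ is
continuous, and
\begin{equation}\label{eq:main}
  d(\psi_{t,s}(a),\phi_{t,s}(a))\leq L\varpi(\omega_{s,t})
  \quad\text{for all }a\in\uV\text{ and }s\leq t.
\end{equation}
If $\phi$ and $\omega$ are given on $[0,+\infty)$ and
\eqref{eq:A0}--\eqref{eq:A3} hold on every interval of length $T$, then $\psi$
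can be defined on $[0,+\infty)$, and \eqref{eq:main} holds for $t-s\leq T$. It
holds for all $s\leq t$ if \eqref{eq:A0}--\eqref{eq:A3} hold on the whole
half-line.
\end{theorem}

\begin{remark}\label{rem:cont}
The statement in \cite{BL1} places $\psi$ in a space $\mathcal F(\uV)$ whose
elements are, by definition, continuous in $(s,t)$. However, the authors point
out in their Section~2.1 that the flow of this theorem may be discontinuous,
and their proof gives continuity in $t$ only. Proposition~\ref{prop:example}
shows that continuity in $s$ is false in general, so Theorem~\ref{thm:main} is
the correct reading.
\end{remark}

\begin{notation}
For $r\in\TT$ and $B\subset\uV$, let $G(r,B)$ be the set of D-solutions $y$ on
$[r,T]$ with $y_r\in B$. We write $G(r,a)$ for $G(r,\{a\})$. Maps from $[r,T]$
to $\uV$ carry the topology of pointwise convergence.
\end{notation}

\begin{lemma}\label{lem:compact}
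Under Hypothesis~\ref{hyp}, let $B$ be a closed ball, possibly of radius $0$.
Then $G(r,B)$ is non-empty and compact, and its elements are continuous paths.
\end{lemma}

\begin{proof}
Let $B'$ be the ball $B$ with its radius increased by
$\delta M+L\varpi(\omega_{0,T})$. By \eqref{eq:A1}, a D-solution which starts
in $B$ stays in $B'$. For a finite set $\pi\subset[r,T]$ containing $r$, put
\[
  F_\pi:=\{y:[r,T]\to B'\mid y_r\in B\text{ and }y\text{ is a D-solution on }\pi\}.
\]
Each $D_{s,t}$ is a continuous function of $y$, so $F_\pi$ is closed in
$(B')^{[r,T]}$, which is compact by Tychonoff's theorem. It is non-empty: run
the scheme of Lemma~\ref{lem:control}(i) on $\pi$ from a point of $B$, and
extend it by a constant outside $\pi$. Since
$F_{\pi\cup\pi'}\subset F_\pi\cap F_{\pi'}$, the set $G(r,B)=\bigcap_\pi F_\pi$
is non-empty and compact.

By \eqref{eq:A0} and \eqref{eq:A2}, the map $(s,t,b)\mapsto\phi_{t,s}(b)$ is
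continuous, hence uniformly continuous for $b\in B'$. So for $y\in G(r,B)$,
\[
  d(y_t,y_s)\leq L\varpi(\omega_{s,t})+d(\phi_{t,s}(y_s),\phi_{s,s}(y_s))
  \longrightarrow0\quad\text{as }t-s\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The cost.} Fix a countable dense set $Q\subset\TT$ containing $T$, and a
countable base of open sets of $\uV$. Let $(q_n,U_n)_{n\geq1}$ list all the
pairs made of a time in $Q$ and a set in this base. For $y:[r,T]\to\uV$, define
\[
  J_r(y):=\sum_{n:\;q_n\geq r}3^{-n}\one_{U_n}(y_{q_n}).
\]
The terms are non-negative and lower semi-continuous in $y$, so $J_r$ is lower
semi-continuous. As $\sum_{k\geq1}3^{-k}<1$, each term can be recovered from
the sum:
\begin{equation}\label{eq:digit}
  \one_{U_n}(y_{q_n})=\lfloor3^nJ_r(y)\rfloor\bmod3\quad\text{whenever }q_n\geq r.
\end{equation}
Thus $J_r(y)$ determines $y$ on $Q\cap[r,T]$, and $J_r$ is injective on
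continuous paths. By Lemma~\ref{lem:compact}, $J_r$ therefore has exactly one
minimiser in $G(r,a)$. We denote this path by $t\mapsto\psi_{t,r}(a)$ and its
cost by $m_r(a)$. It is a continuous D-solution starting from $a$, so
$\psi_{r,r}(a)=a$ and \eqref{eq:main} holds.

\medskip
\emph{The flow property.} Let $r\leq s\leq T$, $y:=\psi_{\cdot,r}(a)$ and
$z:=\psi_{\cdot,s}(y_s)$. Let $x$ be equal to $y$ on $[r,s]$ and to $z$ on
$[s,T]$. Then $x\in G(r,a)$ by Lemma~\ref{lem:control}(ii), and clearly
$y|_{[s,T]}\in G(s,y_s)$. The terms with $q_n<s$ are the same in $J_r(x)$ and
$J_r(y)$. Since $y$ and $z$ are minimisers,
\[
  0\leq J_r(x)-J_r(y)=J_s(z)-J_s(y|_{[s,T]})\leq0 .
\]
By uniqueness $x=y$, which says that
$\psi_{t,s}(\psi_{s,r}(a))=\psi_{t,r}(a)$ for $t\geq s$.

\medskip
\emph{Measurability.} For a closed ball $B$ and $c\in\RR$, the set
$\{a\in B\mid m_r(a)\leq c\}$ is compact, being the image of the compact set
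$\{y\in G(r,B)\mid J_r(y)\leq c\}$ under $y\mapsto y_r$. Hence $m_r$ is Borel.
By \eqref{eq:digit}, for $q_n\geq r$ the set
\[
  \psi_{q_n,r}^{-1}(U_n)=\{a\in\uV\mid\lfloor3^nm_r(a)\rfloor\equiv1\bmod3\}
\]
is Borel too. So $\psi_{q,r}$ is Borel for every $q\in Q\cap[r,T]$. By
continuity in $t$, every $\psi_{t,r}$ is a pointwise limit of such maps, and is
therefore Borel.

\medskip
\emph{The half-line.} Construct $\psi$ as above on each interval
$[kT,(k+1)T]$. For general $s\leq t$, define $\psi_{t,s}$ by composing along
the multiples of $T$ that lie in $[s,t]$. This is a flow of Borel maps,
continuous in $t$. On $[s,t]$, the path $\psi_{\cdot,s}(a)$ consists of
finitely many D-solutions placed end to end. So Lemma~\ref{lem:control}(ii)
gives \eqref{eq:main} whenever \eqref{eq:A0}--\eqref{eq:A3} hold on $[s,t]$.
\end{proof}

\begin{remark}
As in \cite{BL1}, the map $a\mapsto\psi_{\cdot,r}(a)$ is also Borel with values
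in the space of continuous paths, whose Borel $\sigma$-field is generated by
the evaluations.
\end{remark}

\section{H\"older almost flows}\label{sec:holder}

The general almost flows of \cite{BL1} satisfy, instead of \eqref{eq:A2},
\begin{equation}\label{eq:holder}
  d(\phi_{t,s}(a),\phi_{t,s}(b))\leq(1+\delta)\,d(a,b)+\eta(\omega_{s,t})\,d(a,b)^\gamma .
\end{equation}
Here $\gamma\in(0,1]$, and $\eta:\RR_+\to\RR_+$ is an increasing function with
$\eta(\omega_{s,t})\varpi(\omega_{s,t})^\gamma\leq\delta\varpi(\omega_{s,t})$.
Theorem~2 of \cite{BL1} requires $\eta=0$. The proof above does not.

\begin{proposition}\label{prop:holder}
Replace \eqref{eq:A2} by \eqref{eq:holder} and assume that
$\varkappa(1+2\delta)<1$. Then Theorem~\ref{thm:main} remains true with
$L:=2(M+\delta)/(1-\varkappa(1+2\delta))$.
\end{proposition}

\begin{proof}
We used \eqref{eq:A2} for the continuity of $(s,t,b)\mapsto\phi_{t,s}(b)$,
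which \eqref{eq:holder} also gives, and for \eqref{eq:three}. The right-hand
side of \eqref{eq:three} now has an extra term, at most
$\eta(\omega_{r,t})D_{r,s}^\gamma$. If $\varpi(\omega_{r,t})>0$, then
\[
  \eta(\omega_{r,t})D_{r,s}^\gamma
  \leq\delta\,\varpi(\omega_{r,t})^{1-\gamma}D_{r,s}^\gamma
  \leq\delta\bigl(\varpi(\omega_{r,t})+D_{r,s}\bigr).
\]
If $\varpi(\omega_{r,t})=0$, the extra term vanishes, because
Lemma~\ref{lem:control} only uses \eqref{eq:three} when $D_{r,s}$ is already
bounded by a multiple of $\varpi(\omega_{r,s})$. So the proof goes through with
$(1+2\delta,M+\delta)$ in place of $(\Lambda,M)$ in \eqref{eq:three}.
\end{proof}

\begin{remark}
Davie's expansions for \eqref{eq:rde} are almost flows in this wider sense when
$f\in\mathcal C_{\mathrm b}^{\gamma}$ with $1\leq p<1+\gamma$, and when
$f\in\mathcal C_{\mathrm b}^{1+\gamma}$ with $2\leq p<2+\gamma$
\cite[Section~6.4]{BL1}. The weight is bounded, and $\delta$ is small with $T$.
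In finite dimension, Proposition~\ref{prop:holder} thus gives a measurable flow
for these vector fields. The corollaries in \cite{BL1} assume
$f\in\mathcal C_{\mathrm b}^1$ and $f\in\mathcal C_{\mathrm b}^2$ respectively.
\end{remark}

\section{Dependence on the starting time}\label{sec:example}

We justify Remark~\ref{rem:cont} with Peano's example of non-uniqueness, seen
in a moving frame. Take $\uV=\RR$, $\omega_{s,t}=t-s$, $\varpi(w)=w^{3/2}$ and
$\varkappa=2^{-1/2}$. Set
\[
  g(z):=\operatorname{sgn}(z)\min\bigl(1,\sqrt{|z|}\bigr)
  \quad\text{and}\quad
  \phi_{t,s}(a):=a+\int_s^t\bigl(1+g(a-u)\bigr)\vd u .
\]

\begin{proposition}\label{prop:example}
Let $T\leq1/12$. Then $\phi$ satisfies Hypothesis~\ref{hyp}. For every flow
$\psi$ in its galaxy and every $a\in(0,T)$, the map $s\mapsto\psi_{T,s}(a)$ is
discontinuous at $s=a$.
\end{proposition}

\begin{proof}
We have $|g|\leq1$ and $|g(z)-g(z')|\leq\sqrt{2|z-z'|}$. It follows that
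$|\phi_{t,s}(a)-a|\leq2(t-s)$ and
\begin{gather*}
  |\phi_{t,s}'(a)-1|=|g(a-s)-g(a-t)|\leq\sqrt{2T},\\
  |\phi_{t,s}\circ\phi_{s,r}(a)-\phi_{t,r}(a)|
  \leq\int_s^t|g(\phi_{s,r}(a)-u)-g(a-u)|\vd u\leq2(t-r)^{3/2}.
\end{gather*}
So Hypothesis~\ref{hyp} holds with $\delta=\sqrt{2T}$ and $M=2$, since
$1+\sqrt{1/6}<\sqrt2$.

Let $\psi$ be a flow in the galaxy of $\phi$, and put $z_t:=\psi_{t,s}(a)-t$.
The flow property gives
\[
  z_v-z_u=(v-u)\,g(z_u)+O\bigl((v-u)^{3/2}\bigr)
  \quad\text{uniformly for }s\leq u\leq v\leq T.
\]
Hence $z$ solves $\dot z=g(z)$ with $z_s=a-s$. If $s>a$, then $z$ stays
negative. If $s<a$, then $z$ stays positive, and $\sqrt z$ grows at speed $1/2$
until it reaches $1$. Thus $\psi_{T,s}(a)\leq T$ for $s>a$, while
$\psi_{T,s}(a)\geq T+(T-a)^2/4$ for $s<a$.
\end{proof}

The family $\phi_{t\wedge T,s\wedge T}$ gives the same example on the
half-line.

\end{document}
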